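# Rigorous thermodynamics of the self-gravitating ring: a critical end point and the accuracy of the cluster + gas model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the self-gravitating ring (SGR) model in the limit of infinitely many particles, without approximating its potential. We prove that the microcanonical tricritical point of its accepted phase diagram does not exist. The line of continuous transitions stops at a critical end point, and in an interval of the softening parameter $\alpha$ there are at least two transitions. For small $\alpha$ the entropy has exactly one singularity. The low-energy transition conjectured by Nardini and Casetti is absent for every $\alpha$. Finally, we show that the solvable model of Casetti and Nardini gives the SGR entropy exactly as $\alpha\to0$, at any fixed fraction of the ground-state energy, and we compute the leading anharmonic correction.

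## 1. Introduction

A confined gas of gravitating particles has equilibrium states once the attraction is softened at short distances. These states can have negative specific heat, and they depend on the ensemble. Much of what is understood about them comes from simplified models [1], beginning with Thirring's [2]. One of the most studied is the self-gravitating ring [3], in which particles on a circle interact through the softened three-dimensional Newtonian potential.

Tatekawa *et al.* [4] obtained its phase diagram numerically. They found one microcanonical transition between a homogeneous and a clustered phase, whose order changes at a tricritical point $\alpha\simeq10^{-4}$. This picture has been used since [1, 5, 6]. Casetti and Nardini [5] replaced the ring by a harmonic cluster in a uniform gas, reduced this model to a maximization in one variable, and observed good numerical agreement with [4].

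They left three matters open: a proof that the microcanonical singularities are real, the size of the anharmonic effects, and the existence of a further transition at low energy, conjectured in [7]. Rocha Filho *et al.* [8] saw no numerical sign of that transition. The closest rigorous results we know concern the canonical ensemble of general models on the circle [9, 10]. They determine how the homogeneous state is lost, but do not describe the clustered phase.

Here we address all three matters for the SGR model itself, and find that its phase diagram has to be corrected. Section 2 defines the two models. Section 3 gives the results in the two ensembles, and Section 4 compares the ring with the effective model. Section 5 lists what remains open. The proofs are in the appendices.

## 2. Model

### 2.1. Self-gravitating ring model

The Hamiltonian is
$$\mathcal H=\frac12\sum_ip_i^2-\frac1{2N}\sum_{i,j}K(x_i-x_j),$$
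$$K(x)=\frac1{\sqrt{2(1+\alpha-\cos x)}}=k_0+2\sum_{j\ge1}k_j\cos jx .$$
Put $a=\sqrt{2\alpha}$ and $\kappa_j=k_j/k_1$. The lowest energy per particle is $\varepsilon_{\min}=-1/(2a)$.

Averages $\langle\cdot\rangle$ and convolutions refer to $dx/2\pi$. For a density $\rho$ with $\langle\rho\rangle=1$ and Fourier coefficients $m_j$, define
$$H=\langle\rho\log\rho\rangle,\qquad X=\sum_{j\ge1}\kappa_j|m_j|^2,\qquad W=\langle\rho\,K*\rho\rangle=k_0+2k_1X .$$

Integrating over the momenta gives each configuration a weight proportional to $(2\varepsilon+W)_+^{N/2-1}$, with $W$ evaluated on the empirical measure. Since $K$ is continuous, Sanov's theorem and Varadhan's lemma give the usual mean-field entropy [1, 4]:
$$s(\varepsilon)=s_0+\max_\rho\Big[\tfrac12\log(2\varepsilon+W)-H\Big],\qquad s_0=\tfrac12\log(8\pi^3e).\tag{1}$$
We call the maximizers *equilibria*. They satisfy
$$\rho\propto\exp(K*\rho/T),\qquad T=2\varepsilon+W.\tag{2}$$
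Canonical equilibria at $\beta=1/T$ maximize $\beta W/2-H$ and satisfy the first of these equations.

By (2) and the Arzelà–Ascoli theorem, equilibria at converging parameter values have a subsequence that converges uniformly to an equilibrium. We refer to this as *compactness*. A transition is *discontinuous* if equilibria with different $W$ coexist. In that case $s$ has a corner and the microcanonical temperature jumps.

We use the following facts, established in Appendix A.

**Lemma.** The $k_j$ are positive and strictly decreasing, and $(jk_j)_{j\ge1}$ is strictly log-concave. For $j\ge2$, $\kappa_j$ decreases strictly from 1 to 0 as $\alpha$ goes from 0 to $\infty$. Moreover,
$$(2j+1)k_{j+1}=4j(1+\alpha)k_j-(2j-1)k_{j-1}.\tag{3}$$

We can therefore define $\alpha_L<\alpha_{CT}$ by
$$\kappa_2(\alpha_L)=\tfrac56,\qquad \kappa_2(\alpha_{CT})=\tfrac12 .$$
For orientation, $\alpha_L\approx2\times10^{-4}$ and $\alpha_{CT}\approx0.09$. The proofs do not use these values.

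### 2.2. Effective model

In the model of [5], a fraction $\mu$ of the particles forms a harmonic cluster and the rest form a uniform gas. Let the cluster have width $a\sigma$, and put $\ell=\log(\sqrt{2\pi}/a)$. The entropy $s_{\rm eff}$ is given by (1), with the maximum taken over $\mu,\sigma$ and with
$$\begin{aligned}W_{\rm eff}&=\mu^2(1-\sigma^2)/a+k_0(1-\mu^2),\\ H_{\rm eff}&=\mu\log\mu+(1-\mu)\log(1-\mu)+\mu(\ell-\tfrac12-\log\sigma).\end{aligned}\tag{4}$$
Maximizing over $\sigma$ gives $\sigma^2=aT/\mu$. This recovers the one-variable formula of [5], with $n_g=1-\mu$, up to the additive constant $\frac14\log2$. Our normalization is that of the canonical free energy in [5].

## 3. Microcanonical and canonical thermodynamics

### 3.1. Microcanonical ensemble

The uniform density becomes linearly unstable at $T=k_1$, that is, at the energy $\varepsilon_*=(k_1-k_0)/2$.

**Theorem 1.** *For every $\alpha$ there is a singular point $\varepsilon_c\ge\varepsilon_*$ of $s$ such that the uniform density is the only equilibrium above $\varepsilon_c$ and is not an equilibrium below it. There is a number $\alpha_E$, with*
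$$10^{-4}<\alpha_L<\alpha_E<\alpha_{CT},$$
*for which the following hold.*

*(i) If $\alpha<\alpha_E$, then $\varepsilon_c>\varepsilon_*$ and the transition is discontinuous. The temperature jump stays bounded away from zero as $\alpha\uparrow\alpha_E$.*

*(ii) If $\alpha\ge\alpha_E$, then $\varepsilon_c=\varepsilon_*$. The transition is discontinuous at $\alpha=\alpha_E$ and continuous for all $\alpha>\alpha_E$.*

*(iii) For all $\alpha$ in some interval $(\alpha_E,\alpha_E+\delta)$ there is a second transition, at an energy $\varepsilon_2<\varepsilon_*$. It is discontinuous and separates two nonuniform phases. As $\alpha\downarrow\alpha_E$, one has $\varepsilon_2-\varepsilon_*\to0$, while the jump stays bounded away from zero.*

In the classification of Bouchet and Barré [11], $(\alpha_E,\varepsilon_*)$ is thus a critical end point. At a tricritical point the jump would tend to zero.

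The reason is a short calculation. With $\tau=(2\varepsilon+k_0)/k_1>0$, the entropy gained over the uniform state is
$$G_\tau(\rho)=\tfrac12\log(1+2X/\tau)-H,$$
and $\varepsilon_*$ corresponds to $\tau=1$. A tricritical point could only lie at $\alpha_L$, where the quartic Landau coefficient of $G_1$ vanishes (Appendix B). Take $\rho=1+\psi$ with
$$\psi=2r\cos x+6r^2\cos2x+20r^3\cos3x .$$
Up to $O(r^8)$,
$$\langle\psi^2\rangle=2r^2+18r^4+200r^6,\qquad \langle\psi^3\rangle=18r^4+360r^6,$$
$$\langle\psi^4\rangle=6r^4+296r^6,\qquad\langle\psi^5\rangle=120r^6,\qquad\langle\psi^6\rangle=20r^6 .$$
Hence, to the same order,
$$H=\sum_{n\ge2}\frac{(-1)^n\langle\psi^n\rangle}{n(n-1)}=r^2+\tfrac{13}2r^4+\tfrac{178}3r^6,$$
$$\tfrac12\log(1+2X)=r^2+(9\kappa_2-1)r^4+\big(100\kappa_3-18\kappa_2+\tfrac43\big)r^6 .$$
At $\alpha_L$ we have $\kappa_2=\frac56$, and (3) gives exactly $\kappa_3=\frac{11}{15}+\frac43\alpha_L$. Therefore
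$$G_1=\frac{1+400\alpha_L}{3}\,r^6+O(r^8),\tag{5}$$
which is positive for small $r$. At the only possible location of a tricritical point, the uniform state has already ceased to be an equilibrium.

For small softening the second transition is absent, and the whole clustered phase is described by one function of one variable:
$$P(h)=\max_\rho\big[h\sqrt{aW}-H\big].$$

**Theorem 2.** *There is $\alpha_0>0$ such that, for $\alpha<\alpha_0$, the entropy is real analytic at every $\varepsilon>\varepsilon_{\min}$ other than $\varepsilon_c$. The clustered phase is parametrized analytically, with $d\varepsilon/dh<0$, by*
$$2a\varepsilon=\frac{P'}h-P'^2,\qquad T=\frac{P'}{ah},\qquad s=s_0+\tfrac12\log T+P-hP'.\tag{6}$$

In particular, for small $\alpha$ no singularity of any order separates the highly clustered regime discussed in [5] from the core–halo regime. The proof is in Appendix C.

### 3.2. Canonical ensemble

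The order of the canonical transition follows from the Lemma and known results. Mun and Rosenzweig [10, Theorem 1.1] proved that, if $jk_j\le k_1$ for all $j$, the uniform density is the only canonical equilibrium for $T\ge k_1$. By log-concavity, this condition is equivalent to $\alpha\ge\alpha_{CT}$.

For $\alpha<\alpha_{CT}$, the density with $m_1=r$, $m_2=r^2$ and no other harmonics has $X-H=(\kappa_2-\frac12)r^4+O(r^6)>0$. The uniform state is then not an equilibrium at its stability threshold, which implies a discontinuous transition [9]. So $\alpha_{CT}$ is the canonical threshold estimated in [4].

Our result concerns the clustered side. Nardini and Casetti [7] conjectured a transition at the potential energy per particle $v_c'=-W'/2$, where
$$W'=K(0)-2n(1-n)\,[K(0)-K(\pi)],\qquad n=\frac{\alpha^{3/2}}{\alpha^{3/2}+(2+\alpha)^{3/2}}.\tag{7}$$

**Theorem 3.** *Let $\alpha>0$ and $T_0=\min\{k_1,\,k_1^2/(2k_2)\}$.*

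*(i) For $0<T<T_0$ the canonical equilibrium is unique up to rotation and analytic in $T$.*

*(ii) Its energy increases over an interval $(\varepsilon_{\min},\varepsilon_0)$, on which the ensembles are equivalent and $s$ is analytic. If $\alpha\ge\alpha_{CT}$, then $\varepsilon_0=\varepsilon_c$.*

*(iii) The potential energy $v'_c$ is reached only inside this interval. The conjectured transition therefore does not occur for any $\alpha$.*

The proof is in Appendix D.

## 4. Accuracy of the effective model

**Theorem 4.** *Fix $0<\theta<1$ and let $\varepsilon=\theta\varepsilon_{\min}$. As $\alpha\to0$,*
$$s(\varepsilon)-s_{\rm eff}(\varepsilon)=\frac{9\sqrt\theta+o(1)}{2\log(1/\alpha)}.\tag{8}$$

The division into a harmonic cluster and a uniform gas, assumed in [5], thus gives the exact entropy in the limit. The leading error comes entirely from the quartic term of the potential inside the cluster. Its logarithmic decay is consistent with the anharmonic effects still visible in [5] at $\alpha=3\times10^{-5}$. The proof is in Appendix E.

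## 5. Conclusions and outlook

The SGR model has exactly one microcanonical transition for small $\alpha$ and for $\alpha\ge\alpha_{CT}$. It has at least two in an intermediate interval that begins at a critical end point. The additional transition is not the one proposed in [7].

The positive coefficient in (5) is essentially the difference between $179/3$ and $178/3$. This near cancellation may explain why the end point was taken for a tricritical point in numerical work.

We have only bracketed $\alpha_E$, and we give no values for $\delta$ or $\alpha_0$. Determining them remains open, as does counting the transitions for every $\alpha$ between $\alpha_0$ and $\alpha_{CT}$.

## Appendix A. Fourier coefficients

Write $1+\alpha=\cosh\eta$ and $q=e^{-\eta}$. Heine's expansion gives $k_j=Q_{j-1/2}(\cosh\eta)/\pi$, and (3) is the recurrence for these Legendre functions. Their standard integral representation is
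$$k_j=\frac{q^j}\pi\int_0^\infty e^{-jt}g(t)\,dt,\qquad g(t)=\big[4\sinh(t/2)\sinh(\eta+t/2)\big]^{-1/2}.$$
Let $\nu_j$ be the probability density proportional to $e^{-jt}g(t)$. Then
$$k_{j+1}/k_j=q\int e^{-t}\nu_j\,dt<q .$$
Since $\partial_\eta\partial_t\log g>0$, the law $\nu_j$ increases stochastically with $\eta$. The ratio therefore decreases strictly with $\alpha$, and it tends to 0 as $\alpha\to\infty$. As $\alpha\to0$ it tends to 1, because $k_0$ diverges while $k_0-k_j$ stays bounded.

For real $j>0$ we have $\partial_j^2\log(jk_j)=\mathrm{Var}_{\nu_j}(t)-j^{-2}$. As $g$ decreases strictly, $\int_t^\infty\nu_j<\nu_j(t)/j$. The increasing map that carries the exponential law of rate $j$ to $\nu_j$ thus has slope less than 1. Hence the variance is less than $j^{-2}$, which completes the proof of the Lemma.

We also need two bounds. First, the binomial expansion of $K=\sqrt q\,|(1-qe^{ix})^{-1/2}|^2$ gives
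$$k_1>q^{3/2}/2.\tag{A.1}$$
Second, $k_0-k_1<\langle|\sin(x/2)|\rangle=2/\pi$, so (3) gives $k_1-k_2<2/(3\pi)$. For $\alpha\le10^{-4}$, the bound $K\ge(x^2+a^2)^{-1/2}$ gives $\pi k_0>\log(2\pi/a)>6$. Then $k_1>4/\pi$ and $\kappa_2>5/6$. Thus $\alpha_L>10^{-4}$.

## Appendix B. The critical end point

**The threshold.** For $\tau\le0$ the uniform state is inadmissible, and for $0<\tau<1$ a small first harmonic has $G_\tau>0$. Pinsker's inequality gives $X\le2H\sum_j\kappa_j$, so $G_\tau\le0$ for large $\tau$. For every nonuniform $\rho$, $G_\tau(\rho)$ decreases strictly with $\tau$. This yields a threshold $\tau_c\ge1$, and hence $\varepsilon_c$. The entropy equals the analytic uniform entropy above $\varepsilon_c$ and exceeds it below, so it is singular there.

**Densities near the uniform one.** Let $\psi=\rho-1$ be small in the supremum norm. Since $X\le\langle\psi^2\rangle/2$ and $H=(1+o(1))\langle\psi^2\rangle/2$, we have:

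(a) If $\tau-1$ is positive and bounded away from zero, then $G_\tau<0$ in a fixed punctured neighbourhood of $\rho=1$, independent of $\alpha$.

Now rotate so that $m_1=r\ge0$, and put $R^2=\sum_{j\ge2}|m_j|^2$. Then
$$\langle\psi^3\rangle=6r^2\,\mathrm{Re}\,m_2+o(R^2),\qquad\langle\psi^4\rangle=6r^4+o(r^4+R^2),$$
and so
$$-G_1=\sum_{j\ge2}(1-\kappa_j)|m_j|^2-r^2\,\mathrm{Re}\,m_2+\tfrac32r^4+o(r^4+R^2).$$
This quadratic form in $(r^2,m_2,m_3,\dots)$ is positive definite exactly when $\kappa_2<5/6$. Therefore:

(b) For $\alpha>\alpha_L$, $G_1<0$ in a punctured neighbourhood of $\rho=1$, locally uniformly in $\alpha$.

**Parts (i) and (ii).** For each $\rho$, $G_1(\rho)$ is continuous and nonincreasing in $\alpha$. The set of $\alpha$ for which $G_1\le0$ on all densities contains $\alpha_{CT}$, where $H\ge X$ by [10]. It excludes $\alpha_L$ by (5). It is therefore a half-line $[\alpha_E,\infty)$ with $\alpha_L<\alpha_E\le\alpha_{CT}$, and $\tau_c=1$ exactly on this half-line.

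Let $\alpha<\alpha_E$. As $\tau\uparrow\tau_c>1$, the equilibria accumulate at an equilibrium, which is nonuniform by (a). It coexists with the uniform state, and their temperatures differ by $2k_1X$.

Every nonuniform equilibrium at $\tau_c$ has $G_1>G_{\tau_c}=0$. By (b) and compactness, such equilibria accumulate only at nonuniform densities as $\alpha\uparrow\alpha_E$. The jump therefore stays bounded away from zero.

Any limit $\rho_E$ has $G_1\ge0$, so it is a nonuniform equilibrium at $(\alpha,\tau)=(\alpha_E,1)$. It satisfies $H=\frac12\log(1+2X)<X$, which shows that $\alpha_E\neq\alpha_{CT}$.

Suppose that a nonuniform equilibrium existed at $\tau=1$ for some $\alpha>\alpha_E$. By (2) it would have $m_j\ne0$ for some $j\ge2$. Lowering $\alpha$ to $\alpha_E$ would then make its $G_1$ strictly positive, which is impossible. So the equilibrium is unique, and compactness gives continuity.

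**Part (iii).** By (b) and compactness, there is $\xi>0$ such that all nonuniform equilibria at $(\alpha_E,1)$ have $X>3\xi$. Near that point, every equilibrium is therefore either *weak* ($X<\xi$) or *strong* ($X>2\xi$).

Set $\alpha=\alpha_E$ and let $\tau\uparrow1$. Then $G_\tau(\rho_E)\ge c(1-\tau)$ for some $c>0$. Weak equilibria would have $X\to0$, and hence
$$G_\tau\le G_\tau-G_1\le X(\tau^{-1}-1)=o(1-\tau).$$
So at any $\tau_1<1$ close enough to 1, all equilibria are strong. For fixed $\tau_1$, compactness extends this to $\alpha$ slightly above $\alpha_E$. For such $\alpha$, the only equilibrium at $\tau=1$ is weak.

The values of $\tau$ admitting a weak equilibrium, and those admitting a strong one, form two nonempty closed sets that cover $[\tau_1,1]$. They must meet, at some $\tau_2\in(\tau_1,1)$. Both equilibria there are nonuniform because $\tau_2<1$, and their temperatures differ by at least $2k_1\xi$. Since $\tau_1$ can be taken arbitrarily close to 1, Theorem 1 follows. ∎

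## Appendix C. Small softening

Throughout this appendix $h\ge0.9\,\ell$, and all estimates are uniform in $h$ as $a\to0$. Put
$$\Phi=aK,\qquad M=\sqrt{aW},\qquad w_0=ak_0=O(a\ell),\qquad Z=e^{h-\ell}/\sqrt h .$$
Note that $h^3\sqrt{w_0}=o(Z)$.

**A dual problem.** Give the even real functions the Hilbert norm $\|f\|^2=\sum_{j\in\mathbb Z}f_j^2/(ak_{|j|})$. Then $f(x)=(f,\Phi_x)$, where $\Phi_x=\frac12[\Phi(\cdot-x)+\Phi(\cdot+x)]$. For even $\rho$ we have $\langle f\rho\rangle=(f,\Phi*\rho)$, and
$$\|\Phi_x\|^2=\tfrac12[1+\Phi(2x)]\le1,\qquad\|\Phi*\rho\|=M,\qquad\langle f^2\rangle\le w_0\|f\|^2 .$$

The kernel $K$ is even and decreasing on $[0,\pi]$. By the Riesz inequality on the circle [12], symmetric decreasing rearrangement of $\rho$ does not lower $W$, and it preserves $H$. We may thus take maximizers to be symmetric decreasing, without changing their $H$ or $W$.

For such a maximizer of $hM-H$, the function $f=\Phi*\rho/M$ is positive and symmetric decreasing. The Gibbs variational principle gives $\rho\propto e^{hf}$ and
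$$e^{P(h)}=\langle e^{hf}\rangle=\max_{\|g\|=1}\langle e^{hg}\rangle .$$

**Locating the maximizer.** Write $x=ay$ and fix a small $y_0>0$. There are three regions.

*Far region, $|y|\ge h^3$.* The value $f(x)$ is at most the mean of $f$ over $[-|x|,|x|]$. By Cauchy–Schwarz,
$$f(x)^2\le|x|^{-1}\int_0^{|x|}\Phi\le C\,\frac{\log|y|}{|y|}.$$
Hence $hf\le1$, and this region contributes at most $1+2h\langle f\rangle\le1+2h\sqrt{w_0}$ to $\langle e^{hf}\rangle$.

*Middle region, $y_0\le|y|\le h^3$.* Here $f\le\|\Phi_{ay_0}\|\le1-c$, so the contribution is $O(ah^3e^{(1-c)h})$. Together with $f>0$, these two bounds give
$$\langle e^{hf}\rangle=1+I+O(Zh^{-2}),\qquad I=\frac a{2\pi}\int_{-y_0}^{y_0}e^{hf(ay)}dy .$$

*Core, $|y|\le y_0$.* Let $\cos\phi=f(0)=(f,\Phi)$. Decomposing along the unit vector $\Phi$ gives
$$f(x)\le\Phi(x)\cos\phi+\zeta(x)\sin\phi,\qquad\zeta(x)^2=\tfrac12[1+\Phi(2x)]-\Phi(x)^2,$$
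where
$$\Phi(ay)=1-\tfrac12y^2+\big(\tfrac38+O(a^2)\big)y^4+O(y^6),\qquad\zeta(ay)=\sqrt2\,y^2\big(1+O(a^2+y^2)\big).$$
If $\phi\ge h^{-1/3}$, the bound $f\le\cos\phi$ gives $I=O(Zh^{-2})$. Otherwise Laplace's method gives
$$I\le Z\exp\Big[-h(1-\cos\phi)+\sqrt2\,\phi+\frac9{8h}+o(\phi+h^{-1})\Big].$$

The competitor $f=\Phi$ has $I=Z(1+O(1/h))$, so every symmetric decreasing maximizer has $\phi\le C/h$. Maximizing the bound over $\phi$ gives
$$1+Z(1-C/h)\le e^{P(h)}\le1+Z\exp\frac{17+o(1)}{8h}.\tag{C.1}$$

**Uniqueness.** Let $f$ be any unit vector within angle $2C/h$ of $\Phi$. Then $e^{hf}$ and $e^{h\Phi}$ agree up to bounded factors. A unit vector $g\perp f$ satisfies $|g|\le1$ everywhere and $g(ay)=O(h^{-1}+y^2)$ in the core. The same three regions give
$$\langle g^2e^{hf}\rangle=O(Zh^{-2}),\qquad\langle fe^{hf}\rangle\ge cZ-\sqrt{w_0}.$$
The second derivative of $\langle e^{hf}\rangle$ along the great circle in direction $g$ is therefore
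$$h^2\langle g^2e^{hf}\rangle-h\langle fe^{hf}\rangle\le-c'hZ .$$
This spherical cap is geodesically convex, so it contains exactly one critical point, which is nondegenerate. By the analytic implicit function theorem, the maximizer and $P$ are analytic in $h$.

Its value of $M$ is $M(h)=P'(h)$. This is nondecreasing because $P$ is convex, and it tends to 1 as $h\to\infty$ by (C.1). Since $0<f\le1$, we have $\langle fe^{hf}\rangle\le\langle e^{hf}-1\rangle+\langle f\rangle=O(Z)$. Thus, up to bounded factors,
$$M(h)\asymp Z/(1+Z).\tag{C.2}$$
In particular, $M_1:=M(0.9\,\ell)=O(a^{1/10})$.

**Microcanonical equilibria.** Put $\lambda=2a\varepsilon$, so that equilibria maximize $F=\frac12\log(\lambda+M^2)-H$. We first show that no nonuniform equilibrium has $M\le M_1$.

- If $\lambda\ge\ell^{-3}$, such an equilibrium has $|K*\rho|/T\le M_1\ell^3\to0$, while $\tau\to\infty$. It is uniform by (2) and statement (a) of Appendix B.
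- If $\lambda<\ell^{-3}$, it has $F\le-\frac32\log\ell+O(1)$, and necessarily $\lambda>-M_1^2$. The state with $M(h)=1/\ell$ has $h=O(\ell)$ by (C.2), so $H\le hM=O(1)$. Its value $F\ge-\log\ell-O(1)$ is larger, a contradiction.

Every nonuniform equilibrium thus has $M=M(h)$ for some $h>0.9\,\ell$. It minimizes $H$ at that $M$, so it maximizes $hM-H$. Comparing $\rho\propto e^{hf}$ with (2) gives
$$\lambda=\frac Mh-M^2,\qquad p:=hM=\frac{M^2}{\lambda+M^2}.$$

Next we show that $p>\frac12$. This is clear for $\lambda\le0$. If $\lambda>0$ and $p\le\frac12$, comparison with the uniform state gives
$$p\log2\ge-\tfrac12\log(1-p)\ge H=p-P(h).$$
But (C.1) and (C.2) give $P=O(M)=o(p)$, a contradiction.

Since $hM(h)$ increases, the condition $p>\frac12$ defines a half-line of values of $h$. On it,
$$\frac{d\lambda}{dh}=M'\Big(\frac1h-2M\Big)-\frac M{h^2}<0 .$$
So $h$ is a single-valued analytic function of $\varepsilon$ on $(\varepsilon_{\min},\varepsilon_c)$. This proves (6) and Theorem 2. ∎

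## Appendix D. Low temperatures

Assume $T<T_0$, so that $\beta k_1>1$ and $\beta k_1^2>2k_2$. The first inequality makes the uniform state unstable.

**Positive Fourier coefficients.** Canonical equilibria are the densities $\rho\propto e^u$ for which the real mean-zero function $u$ maximizes
$$\log\langle e^u\rangle-\sum_{j\ge1}\frac{|u_j|^2}{\beta k_j}.$$
They satisfy $u_j=\beta k_jm_j$. Expanding the exponential shows that replacing each $u_j$ by $|u_j|$ gives another maximizer $\tilde u$.

By the same expansion and $u_j=\beta k_jm_j$, the frequencies of $\tilde u$ are exactly the nonzero multiples of some integer $D$. If $D>1$, then $\tilde u(x/D)$ does strictly better, because $k_j>k_{Dj}$. Hence no $u_j$ vanishes. Rotate so that $u_1>0$. The equality $\langle e^u\rangle=\langle e^{\tilde u}\rangle$ forces each term $u_ju_{-1}^j$ to be positive, so all $m_j>0$.

Equilibria are therefore positive fixed points of
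$$\Psi_j(m)=\frac{\langle e^u\cos jx\rangle}{\langle e^u\rangle},\qquad u=2\beta\sum_{l\ge1}k_lm_l\cos lx .$$
This map is analytic on the real Hilbert space with $\|m\|^2=\sum k_jm_j^2$. Its derivative
$$A_{jl}=2\beta k_l\,\mathrm{Cov}(\cos jx,\cos lx)$$
is compact, self-adjoint and positive semidefinite. Ginibre's inequality [13] states that these covariances are nonnegative when all $m_l\ge0$. So $\Psi$ preserves the componentwise order of nonnegative sequences.

**Log-concavity.** Let $\mathcal L$ consist of the nonnegative $m$ for which $(1,m_1,m_2,\dots)$ is nonincreasing and log-concave. Take $m\in\mathcal L$ with $m_1>0$, and put $b_j=\beta jk_jm_j$. By the Lemma and $\beta k_1^2>2k_2$, the sequence $(1,b_1,b_2,\dots)$ is log-concave without internal zeros.

Bender and Canfield [14] proved that, for such a sequence, the coefficients $d_n$ of $\exp(\sum b_jz^j/j)$ are log-concave. Here they are also positive. Set $m^t_j=t^jm_j$ for $0<t\le1$. Parseval's identity gives
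$$t^{-j}\Psi_j(m^t)=\frac{\sum_nd_n^2t^{2n}\,(d_{n+j}/d_n)}{\sum_nd_n^2t^{2n}}.\tag{D.1}$$
At $t=1$ this is the normalized autocorrelation of $(d_n)$. It is even in $j$, and convolution preserves log-concavity [15], so $\Psi(m)\in\mathcal L$.

The ratio $d_{n+j}/d_n$ is nonincreasing in $n$. If it were constant, we would have $b_l=b_1^l$ for all $l$, contrary to the strict log-concavity of $lk_l$. The $t$-derivative of (D.1) is $2/t$ times the covariance of this ratio with $n$. Hence
$$\frac d{dt}\big[t^{-j}\Psi_j(m^t)\big]<0.\tag{D.2}$$

**Part (i).** The iterates of $\Psi$ starting from $(1,1,\dots)$ decrease to the largest nonnegative fixed point $\bar m\in\mathcal L$. It is positive because it dominates every equilibrium.

At $m=\bar m$ and $t=1$, (D.2) says that $Av<v$ componentwise, where $v_j=j\bar m_j$. Pairing with a nonnegative top eigenvector of $A$ gives $\|A\|<1$. Thus $\Psi$ is a contraction on a ball around $\bar m$.

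Let $\Pi_n$ set all components beyond the $n$-th to zero. For large $n$, $\Pi_n\Psi$ is a contraction of the same ball. Iterating it from $\bar m$ gives fixed points $\mu^{(n)}\in\mathcal L$ that converge to $\bar m$.

Let $m$ be any positive fixed point of $\Psi$, and take the largest $t\in(0,1]$ with $(\mu^{(n)})^t\le m$. If $t<1$, monotonicity and (D.2) give
$$m_j\ge\Psi_j\big((\mu^{(n)})^t\big)>t^j\mu^{(n)}_j\qquad(j\le n),$$
which contradicts the choice of $t$. Hence $m\ge\mu^{(n)}$ for all large $n$, and $m=\bar m$.

For nearby $\beta$, iteration from $\bar m$ again gives a positive fixed point, which must be the equilibrium. The implicit function theorem makes it analytic in $\beta$.

**Part (ii).** We have
$$\frac{dW}{d\beta}=\frac4\beta\big(\bar m,(1-A)^{-1}A\bar m\big)\ge0 .$$
So $\varepsilon(T)=(T-W)/2$ has derivative at least $\frac12$. It tends to $\varepsilon_{\min}$ as $T\to0$, since $W\to K(0)$. The inequality
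$$\tfrac12\log(2\varepsilon+W)\le\tfrac12\log T+\frac{2\varepsilon+W-T}{2T}$$
shows that the maximizers of (1) at $\varepsilon(T)$ are exactly the canonical equilibria. Hence $s$ is analytic there. If $\alpha\ge\alpha_{CT}$, then $T_0=k_1$, and $W\to k_0$ as $T\uparrow T_0$ by [10] and compactness. Thus $\varepsilon_0=\varepsilon_*=\varepsilon_c$.

**Part (iii).** The equilibrium value of $W$ is nonincreasing in $\varepsilon$, because $\partial_\varepsilon\partial_W\log(2\varepsilon+W)<0$. It therefore suffices to show that $W'>W(T_0^-)$.

For $\alpha\ge\alpha_{CT}$, this follows from
$$W'\ge\tfrac12[K(0)+K(\pi)]=k_0+2\sum_{j\ge1}k_{2j}>k_0 .$$

For $\alpha<\alpha_{CT}$ we have $q>\kappa_2>\frac12$, so $\alpha<\frac14$. By (7) and (A.1),
$$K(0)-W'<2nK(0)<\frac\alpha2<\frac18<\frac{\sqrt q}4<T_0 .$$
It remains to prove that $K(0)-W\ge T$. Let $B=\langle\rho u'^2\rangle>0$. Integration by parts and Cauchy–Schwarz give
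$$B=2\beta\sum_{j\ge1}j^2k_jm_j^2,\qquad j^2m_j^2=\langle\rho u'\sin jx\rangle^2\le B(1-m_j^2).$$
Multiplying the inequality by $2\beta k_j$ and summing gives $1\le\beta[K(0)-W]$. This proves Theorem 3. ∎

## Appendix E. The anharmonic correction

We keep the notation of Appendix C. Let $J(M)$ be the minimum of $H$ subject to $aW\ge M^2$. Let $J_0(M)$ be the minimum of $H_{\rm eff}$ subject to $\mu\sqrt{1-\sigma^2}\ge M$. The estimates below are uniform for $M$ in compact subsets of $(0,1)$.

Maximizing $h\mu\sqrt{1-\sigma^2}-H_{\rm eff}$ gives $\log(1+Z_0)$, where
$$Z_0=e^{1/2-\ell}\max_\sigma\,\sigma e^{h\sqrt{1-\sigma^2}}=Z\exp\Big[-\frac1{8h}+O(h^{-2})\Big].$$
The maximizer has $\mu=Z_0/(1+Z_0)$ and $\sigma^2=h^{-1}+O(h^{-2})$. Choose $h$ so that $\mu\sqrt{1-\sigma^2}=M$. Then
$$h=\ell+O(\log\ell),\qquad J_0(M)=hM-\log(1+Z_0),\qquad J_0'(M)=h .$$

**Lower bound on $J$.** We have $J(M)\ge hM-P(h)$. By (C.1), and since $\frac{17}8+\frac18=\frac94$,
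$$J(M)\ge J_0(M)-\frac{9M+o(1)}{4\ell}.\tag{E.1}$$

**Upper bound on $J$.** Take $\rho=1-\mu'+\mu'\gamma$, where $\gamma$ is a Gaussian density of width $a\sigma$. Truncating it to the circle causes only exponentially small errors. Since $\Phi(ay)\ge(1+y^2)^{-1/2}$,
$$aW\ge\mu'^2\big[1-\sigma^2+\tfrac92\sigma^4+O(\sigma^6)\big].$$
The constraint $aW\ge M^2$ is therefore met with $\mu'=\mu[1-\frac94\sigma^4+O(\sigma^6)]$.

The inequality $(A+B)\log(A+B)\le A\log A+B\log B+2\sqrt{AB}$ gives $H\le H_{\rm eff}(\mu',\sigma)+O(\sqrt a)$. As $\partial_\mu H_{\rm eff}=\ell+O(\log\ell)$, the reverse of (E.1) follows. Thus
$$J(M)=J_0(M)-\frac{9M+o(1)}{4\ell}.\tag{E.2}$$

**The entropies.** Omit for the moment the term $k_0(1-\mu^2)$ in (4). Up to a common constant, $s$ and $s_{\rm eff}$ are then the maxima of
$$\tfrac12\log(M^2-\theta)-J(M)\qquad\text{and}\qquad\tfrac12\log(M^2-\theta)-J_0(M).$$
Both $J$ and $J_0$ are nondecreasing and equal $\ell M+o(\ell)$. The choice $M^2=\theta+1/\ell$ gives the value $-\ell\sqrt\theta+o(\ell)$. For small fixed $c>0$, any $M\ge\sqrt\theta+c$ gives at most $-\ell(\sqrt\theta+c)+o(\ell)$. So both maximizers tend to $\sqrt\theta$, and by (E.2) the maxima differ by $(9\sqrt\theta+o(1))/(4\ell)$.

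The omitted term raises $aW_{\rm eff}$ by at most $w_0$. Since $J_0'=O(\ell)$, it changes $s_{\rm eff}$ by $O(w_0\ell)=o(1/\ell)$. Finally, $\ell=\frac12\log(\pi/\alpha)$, which gives (8). ∎
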